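\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem*{theoa}{Theorem A}
\newtheorem{defn}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\def\L{\Lambda}
\def\l{\lambda}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\B{\mathbb{B}}
\def\E{\mathbb{E}}
\def\K{\mathcal{K}}
\def\P{\mathcal{P}}
\def\1{\mathbf{1}}
\def\eps{\epsilon}

\begin{document}
\title{A density theorem for complete families of translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To every uniformly discrete set $\L\subset\R$ we attach a density $D^*(\L)$, which measures its size in the Bohr compactification. If $D^*(\L)=\infty$, then the $\L$-translates of some function span $L^2(\R)$, with $l_q$ control of the coefficients for all $q>2$. In general, $2\pi D^*(\L)$ is the critical length of a spectral band that can be spanned by $\L$-translates in a way stable under small changes of $\L$. In particular, a uniformly discrete sequence of positive density which satisfies Weyl's equidistribution condition always has a generator, while a Meyer set never has one.

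\medskip
\noindent\textbf{Keywords:} translates $\cdot$ completeness $\cdot$ Bohr compactification $\cdot$ multiple recurrence

\noindent\textbf{Mathematics Subject Classification:} 42A65 $\cdot$ 42C30 $\cdot$ 37A44
\end{abstract}

\maketitle

\section{INTRODUCTION. RESULTS.}

\subsection{}
Throughout the paper $\L\subset\R$ is uniformly discrete, that is, the distances between its points are bounded away from zero. For an interval $I$, bounded or not, let $PW_I$ be the space of Fourier transforms of functions from $L^2(I)$. A function $g\in PW_I$ is a \emph{generator} for $\L$ in $PW_I$ if the family
\begin{equation}\label{tr}
\{g(t-\l)\}_{\l\in\L}
\end{equation}
is complete in this space. We call $\L$ \emph{generating} if it has a generator in $PW_\R=L^2(\R)$.

Which sets are generating? The corresponding question has been answered in $L^1(\R)$ \cite{bou} and in $L^p(\R)$, $p>2$ \cite{fosz}. In $L^2(\R)$ it is open, see \cite{ou,lt}. Subsets of arithmetic progressions and Hadamard lacunary sequences are not generating. On the other hand, Olevskii \cite{ol} proved:

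\begin{theoa}
If $0\ne\alpha_n\to0$ as $|n|\to\infty$, then the set $\{n+\alpha_n\}_{n\in\Z}$ is generating.
\end{theoa}

Nitzan and Olevskii \cite{no} constructed very sparse generating sets, for which \eqref{tr} has the following stronger property.

\begin{defn}
A Bessel system $\{u_n\}$ in a Hilbert space is a $(QF)$-system if, for each $q>2$, every vector $f$ is a limit of finite sums $\sum c_nu_n$ with $\|\{c_n\}\|_{l_q}\le C(q)\|f\|$.
\end{defn}

Later constructions gave generating sequences with only two different gaps \cite{lt}, and even Schauder bases of translates \cite{flt}. In all these results the set is either built for the purpose or is a vanishing perturbation of a progression. They do not decide the question for such sets as
\begin{equation}\label{ex}
\L_1=\{n+\tfrac12\{\alpha n\}\}_{n\in\Z},\qquad
\L_2=\{n+\tfrac12\{\alpha n^2\}\}_{n\in\Z},
\end{equation}
where $\alpha$ is irrational and the inner braces denote the fractional part.

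The problem is closely tied to the completeness of exponentials. Write $e_t(x)=e^{itx}$, $E(\L)=\{e_\l\}_{\l\in\L}$, and
\[
\kappa(\L)=\sup\{|S|<\infty:\ E(\L)\text{ is complete in }L^2(S)\},
\]
where $|S|$ is the Lebesgue measure of $S\subset\R$. If $\L$ has a generator in $PW_I$, then $\kappa(\L)\ge|I|$, see Remark 2.1. Landau \cite{lan} discovered that $\kappa$ can be infinite for an arbitrarily small perturbation of $\Z$. So it cannot be bounded in terms of any of the classical densities.

\subsection{}
We introduce a density of a different kind. Let $\B$ be the Bohr compactification of $\R$, and $m$ its Haar probability measure. Recall that $\B$ is a compact group which contains $\R$ as a dense subgroup. Continuous functions on $\B$ correspond to almost periodic functions on $\R$, and integration against $m$ gives the mean value. By $D^+$ and $D^-$ we denote the upper and lower uniform (Beurling) densities.

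\begin{defn}
Let $\L^*$ be the compact set of all $\theta\in\B$ such that $D^+(\L\cap O)>0$ for every neighborhood $O$ of $\theta$. The Bohr density of $\L$ is
\[
D^*(\L)=\sup_{\eta>0}\frac{m(\L^*+[0,\eta])}{\eta}\in[0,\infty].
\]
\end{defn}

For example, $D^*(\Z)=1$. If $\L$ meets every non-empty open subset of $\B$ in a set of positive upper density, then $D^*(\L)=\infty$. Our main result is:

\begin{theo}\label{t1}
If $|I|\le2\pi D^*(\L)$, then there is $g\in PW_I$ for which \eqref{tr} is a $(QF)$-system in $PW_I$. In particular, every set of infinite Bohr density is generating.
\end{theo}

No regularity of $\L$ is assumed here. Theorem A shows that a converse must exclude generators which owe their existence to arbitrarily small displacements of the points. Let us call $\L'$ an \emph{$\eps$-modification} of $\L$ if it is obtained by removing a subset with $D^+=0$ and moving each remaining point by at most $\eps$. For completeness which survives such changes, $D^*$ gives the exact threshold.

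\begin{theo}\label{t2}
Let $I$ be a bounded interval.

$(i)$ If $|I|<2\pi D^*(\L)$ and $\eps$ is small enough, then every $\eps$-modification of $\L$ has a generator in $PW_I$.

$(ii)$ If $|I|>2\pi D^*(\L)$, then for every $\eps>0$ some $\eps$-modification $\L'$ satisfies $\kappa(\L')<|I|$, and so has no generator in $PW_I$.

$(iii)$ If $\L$ lies in a Meyer set, then no point has to be moved in $(ii)$. If in addition $\L\subset\L^*$, then $\kappa(\L)=2\pi D^*(\L)$.
\end{theo}

Here a set $M$ is \emph{relatively dense} if $M+[0,R]=\R$ for some $R$, and it is a \emph{Meyer set} if, moreover, $M-M$ is uniformly discrete. Lattices and cut-and-project sets are examples. The negative part of Theorem \ref{t2} rests on an estimate of Landau's type, valid for plain completeness on arbitrary measurable sets:

\begin{theo}\label{t3}
For every relatively dense set $V\subset\R$,
\[
\kappa(\L)\le2\pi D^-(\L+V).
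\]
In particular, no subset of a Meyer set is generating.
\end{theo}

\subsection{}
The condition $D^*(\L)=\infty$ can be checked by exponential sums.

\begin{cor}\label{c1}
Let $\L$ contain an increasing sequence $\l_n=O(n)$, and put
\[
c(\xi)=\limsup_{N\to\infty}\Big|\frac1N\sum_{n=1}^Ne^{i\xi\l_n}\Big|.
\]
If $\sum_{|\xi|\le R}c(\xi)^2=o(R)$ as $R\to\infty$, then $D^*(\L)=\infty$, so $\L$ is generating. This is the case if $c(\xi)=0$ for all $\xi\ne0$.
\end{cor}

Thus a sequence of positive density can fail to be generating only if it has Bragg peaks of positive upper mean intensity, as a crystal does. In \eqref{ex}, the set $\L_2$ is generating and $\L_1$ is not, see Remark 2.2. For self-similar sets the answer is complete:

\begin{cor}\label{c2}
Let $\L$ be the set of endpoints of a self-similar tiling of $\R$ by intervals, given by a primitive substitution with expansion factor $\beta>1$. Then $\L$ is generating if and only if $\beta$ is not a Pisot number.
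\end{cor}

In \cite{no}, an exponential is approximated in measure by a Menshov polynomial, whose spectrum lies on an arithmetic progression. A given set need not contain the progressions this requires. The main idea below is to replace progressions by \emph{quadrics} in $\Z^n$. We show that a quadric carries a Menshov polynomial (Lemma \ref{quad}), and that only almost periodicity can obstruct recurrence along it (Lemma \ref{rec}). The latter uses the Host--Kra structure theorem. The method also extends Theorem A from $\Z$ to every non-empty set with $\L\subset\L^*$ (Proposition \ref{p1}).

\section{PROOFS.}

\subsection{}
As in \cite{ol,no}, we first pass to approximation in measure. For a function on a probability space put
\[
\|f\|_0=\int\min(1,|f|).
\]
Segments and tori are always given the normalized Lebesgue measure in this formula. For a trigonometric polynomial $Q$ and $q>2$, we write $\|Q\|_q$ for the $l_q$ norm of its coefficients.

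\begin{theo}\label{t4}
Let $I$ be a segment with $|I|<2\pi D^*(\L)$, and $f$ a bounded measurable function on $I$. For any $q>2$ and $\eps>0$ there is a trigonometric polynomial $Q$ with spectrum in $\L$ such that
\[
\|f-Q\|_0+\|Q\|_q<\eps.
\]
\end{theo}

Let us deduce Theorem \ref{t1}, using the construction of a weight from \cite{no}. Exhaust the interior of $I$ by increasing segments $I_k$, so that $|I_k|<2\pi D^*(\L)$. Put $v(x)=e^{-x^2}$ and take a sequence of bounded functions $f_k$ dense in $L^2(I,v\,dx)$. Theorem \ref{t4} gives polynomials $Q_k$ with spectrum in $\L$ and sets $S_k\subset I_k$ such that
\[
\|Q_k\|_{2+1/k}<1/k,\qquad |I_k\setminus S_k|<2^{-k},\qquad |f_k-Q_k|<1/k\ \text{ on }S_k.
\]
Define
\[
w(x)=v(x)\prod_{k:\,x\notin S_k}k^{-2}\big(1+\sup_I|f_k-Q_k|\big)^{-2}.
\]
For almost every $x\in I$ the product has finitely many factors. Hence $0<w\le v$ a.e., and $|f_k-Q_k|^2w\le v/k^2$. So every tail of $\{Q_k\}$ is dense in $L^2(I,w\,dx)$, while $\|Q_k\|_q\to0$ for each $q>2$. Further,
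\[
\int_I\Big|\sum c_\l e_\l\Big|^2w\le\int_\R\Big|\sum c_\l e_\l\Big|^2v\le C\sum|c_\l|^2,
\]
since $\L$ is uniformly discrete and $\hat v$ is a Gaussian. Thus $E(\L)$ is a $(QF)$-system in $L^2(I,w\,dx)$. Normalize the Fourier transform by $\hat f(t)=(2\pi)^{-1/2}\int f(x)e^{-ixt}dx$. The unitary map $f\mapsto\widehat{f\sqrt w}$ onto $PW_I$ takes $E(\L)$ to the family \eqref{tr} with $g=\widehat{\sqrt w}$. Theorem \ref{t1} follows.

\medskip
\noindent\textbf{Remark 2.1.} Conversely, let $\hat h$ be a generator for $\L$ in $PW_I$. Then $h\ne0$ a.e.\ on $I$, and $E(\L)$ is complete on each of the sets $\{x\in I:|x|<n,\ 1/n<|h(x)|<n\}$. Hence $\kappa(\L)\ge|I|$.

\subsection{}
The proof of Theorem \ref{t4} begins with three lemmas on trigonometric polynomials. Fix a segment $I$, and let $\T$ be the unit circle. For $P(z)=\sum c_kz^k$ on $\T^n$ and $d\in\R^n$, put
\[
P_d=P(e_{d_1},\dots,e_{d_n})=\sum c_ke_{k\cdot d}.
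\]
Call $d$ \emph{$L$-free} if $|k\cdot d|>L$ for all $k\in\Z^n$ with $0<\max|k_i|\le L$. This holds, for instance, if
\begin{equation}\label{lac}
|d_j|>L(1+|d_1|+\dots+|d_{j-1}|),\qquad 1\le j\le n.
\end{equation}

\begin{lem}\label{free}
If $\|P-1\|_0<\eps$ on $\T^n$, then there is $L$ such that $\|P_d-1\|_0<\eps$ on $I$ for every $L$-free $d$.
\end{lem}

\begin{proof}
Majorize the continuous function $\min(1,|P-1|)$ by a trigonometric polynomial with constant term less than $\eps$. The mean of $e_{k\cdot d}$ over $I$ is $O(1/|k\cdot d|)$, so the contribution of the other terms tends to zero as $L\to\infty$.
\end{proof}

The next lemma uses analytic Riesz products. They were applied by Kozma and Olevskii \cite{ko} to representation in measure with spectra containing long segments of integers.

\begin{lem}\label{mart}
For every $\eps>0$ there is a trigonometric polynomial of the form
\[
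R(z)=\sum_{j=1}^nh_j(z_1,\dots,z_{j-1})\,z_j
\]
such that $\|R-1\|_0<\eps$ on $\T^n$.
\end{lem}

\begin{proof}
Let $M_j=\prod_{i\le j}(1-z_i/2)$ on $\T^\infty$. Then $\log|M_j|$ is a non-degenerate random walk with bounded steps of mean zero. So the first index $\tau\ge1$ with $|M_\tau|<\eps/2$ is finite a.e., and $\|M_{\min(\tau,n)}\|_0<\eps$ for large $n$. We have
\[
1-M_{\min(\tau,n)}=\sum_{j=1}^n\tfrac12\1_{\{\tau\ge j\}}M_{j-1}\,z_j.
\]
The factor in front of $z_j$ is a bounded function of $z_1,\dots,z_{j-1}$. Approximate it in $L^2$ by a trigonometric polynomial $h_j$.
\end{proof}

We now construct a Menshov polynomial on a quadric. The use of symmetric functions of many variables was suggested by the proof that Walsh--Hadamard matrices are not rigid \cite{aw}.

\begin{lem}\label{quad}
For any $q>2$ and $\eps>0$ there are $n$, a quadratic form $\omega$ on $\Z^n$ with integer coefficients, and a trigonometric polynomial $P$ on $\T^n$ with spectrum in $\{k:\omega(k)=2\}$, such that
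\[
\|P-1\|_0<\eps,\qquad \|P\|_q<\eps.
\]
\end{lem}

\begin{proof}
Let $\varphi$ be the standard normal density, $\Psi(b)=\int_b^\infty\varphi$, and let $H_j$ be the Hermite polynomials, $e^{ta-t^2/2}=\sum H_j(a)t^j/j!$. We use the identities
\[
(H_j\varphi)'=-H_{j+1}\varphi,\qquad aH_{j+1}(a)=H_{j+2}(a)+(j+1)H_j(a),
\]
and Mehler's formula: for $0<r<1$,
\[
K_r(a,b):=\sum_{j\ge0}\frac{r^j}{j!}H_j(a)H_j(b)
=\frac1{\varphi(b)\sqrt{1-r^2}}\,\varphi\Big(\frac{b-ra}{\sqrt{1-r^2}}\Big).
\]
Integrating in the second variable against $\varphi$ over $(b,\infty)$ gives
\[
\Psi\Big(\frac{b-ra}{\sqrt{1-r^2}}\Big)-\Psi(b)=\varphi(b)\sum_{j\ge0}\frac{r^{j+1}}{(j+1)!}H_{j+1}(a)H_j(b).
\]
Multiply by $a/\varphi(b)$ and use the recurrence relation:
\[
\sum_{j\ge0}\frac{r^{j+1}}{(j+1)!}H_{j+2}(a)H_j(b)
=\frac a{\varphi(b)}\Big[\Psi\Big(\frac{b-ra}{\sqrt{1-r^2}}\Big)-\Psi(b)\Big]-rK_r(a,b).
\]
These series converge pointwise and in $L^2$ of the Gaussian measure. If $a\ne b$ and $r\to1$, then $K_r(a,b)\to0$, and the right-hand side tends to
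\[
\Phi(a,b)=\frac{a\,(\1_{\{a>b\}}-\Psi(b))}{\varphi(b)}.
\]
So $\Phi$ is a limit, in Gaussian measure, of finite sums
\[
F(a,b)=\sum_{j=0}^J\gamma_jH_{j+2}(a)H_j(b).
\]

Although these sums have mean zero, $\Phi$ has mean one. Indeed, $\Phi(-a,-b)=\Phi(a,b)$ a.e., and for $b\ge0$
\[
\varphi(b)\int|\Phi(a,b)|\varphi(a)\,da\le\varphi(b)+\Psi(b).
\]
Hence $\Phi$ is integrable, and its mean is
\[
\int_\R\int_b^\infty a\varphi(a)\,da\,db=\int_\R\varphi(b)\,db=1.
\]
Let $a_i,b_i$ be independent standard normal variables. By the law of large numbers, $\|N^{-1}\sum_{i\le N}\Phi(a_i,b_i)-1\|_0<\eps/2$ for some $N$. Choosing $F$ with $\|F-\Phi\|_0<\eps/(2N)$, we get
\begin{equation}\label{gauss}
\Big\|\frac1N\sum_{i=1}^NF(a_i,b_i)-1\Big\|_0<\eps.
\end{equation}

It remains to return to the torus. For $z\in\T^l$ put $\xi_\nu=(z_\nu+\bar z_\nu)/\sqrt2$, and define trigonometric polynomials $s_j$ by
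\[
\sum_js_j(z)\frac{t^j}{j!}=\prod_{\nu=1}^l\Big(1+\frac{t\xi_\nu}{\sqrt l}\Big).
\]
The frequencies of $s_j$ are the vectors $k\in\{0,\pm1\}^l$ with $|k|^2=j$, and all its non-zero coefficients equal $j!\,(2l)^{-j/2}$. Therefore
\begin{equation}\label{sq}
\|s_j\|_q=O\big(l^{\,j(1/q-1/2)}\big),\qquad l\to\infty.
\end{equation}
Uniformly for complex $|t|\le1$, the product above equals
\[
\exp\Big(\frac t{\sqrt l}\sum\xi_\nu-\frac{t^2}{2l}\sum\xi_\nu^2+O(l^{-1/2})\Big).
\]
By the central limit theorem, the law of large numbers and Cauchy's formula, $(s_j)_{j\le J+2}$ converges in distribution to $(H_j(a_1))_{j\le J+2}$.

Take $2N$ separate groups of variables $z^{(i)},\zeta^{(i)}\in\T^l$, and set
\[
P=\frac1N\sum_{i=1}^N\sum_{j=0}^J\gamma_j\,s_{j+2}(z^{(i)})\,s_j(\zeta^{(i)}).
\]
For large $l$ the required estimates follow from \eqref{gauss} and \eqref{sq}. Write a frequency of $P$ as $k=(k',k'')$, where $k'$ corresponds to the variables $z^{(i)}$ and $k''$ to the $\zeta^{(i)}$. Then $\omega(k):=|k'|^2-|k''|^2=2$.
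\end{proof}

\subsection{}
Here we prove recurrence along a quadric. Let $(X,\mu,T)$ be an invertible ergodic system on a standard probability space, and let $\K$ be the $\sigma$-algebra generated by its eigenfunctions.

\begin{lem}\label{rec}
Let $\omega$ be a quadratic form with integer coefficients, equal to $2$ on a finite set $\Gamma\subset\Z^n$. If sets $A,A'\subset X$ satisfy
\begin{equation}\label{over}
\int_{A'}\E(\1_A|\K)\,d\mu>0,
\end{equation}
then
\begin{equation}\label{av}
\liminf_{N\to\infty}\frac1{N^n}\sum_{d\in\{1,\dots,N\}^n}\mu\Big(A'\cap\bigcap_{k\in\Gamma}T^{-k\cdot d}A\Big)>0.
\end{equation}
\end{lem}

An $s$-step \emph{nilsystem} is the translation by an element $a$ on $G/\Delta$, with its invariant probability measure. Here $G$ is an $s$-step nilpotent Lie group and $\Delta$ is a discrete cocompact subgroup. We write $G^\circ$ for the identity component, $G_0=G_1=G$, and $G_{j+1}=[G,G_j]$ for $j\ge1$. The following known facts will be used.

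\smallskip
(a) \cite{hk,le2} There are $s$ and an increasing sequence of factors $\mathcal Y_j$ of $X$, each isomorphic to an $s$-step nilsystem, with the following properties. The factor $\mathcal Z=\bigvee\mathcal Y_j$ contains $\K$, and the averages in \eqref{av} change by $o(1)$ if $\1_A,\1_{A'}$ are replaced by their conditional expectations on $\mathcal Z$.

(b) \cite[\S4]{bhk} An ergodic nilsystem can be represented so that $G$ is generated by $G^\circ$ and $a$. Then each $G_j$, $j\ge2$, is closed and connected, and $G_j\cap\Delta$ is cocompact in it.

(c) \cite{le1}, \cite[\S4]{bhk} Suppose that $G$ is generated by $G^\circ$ and finitely many commuting elements. If their joint action on $G/G_2\Delta$ is ergodic, then their joint action on $G/\Delta$ is uniquely ergodic.

(d) \cite[Appendix B]{gtz} Fix an ordering of the multi-indices $\alpha\in\Z_{\ge0}^n$ in which $|\alpha|=\sum\alpha_i$ is non-decreasing. The maps
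\[
p:\Z^n\to G,\qquad p(k)=\prod_{|\alpha|\le s}g_\alpha^{\binom k\alpha},\quad g_\alpha\in G_{|\alpha|},
\]
form a group $\P$ under pointwise multiplication.

\smallskip
Step 1 below is Furstenberg's argument for inverse limits \cite{fu}. Step 2 is a version, with several parameters, of the limit formula from \cite{zi,bhk}.

\begin{proof}[Proof of Lemma \ref{rec}]
\emph{Step 1. Reduction to a nilsystem.} Put $r=\#\Gamma+1$,
\[
F=\{\E(\1_A|\mathcal Z)>c\},\qquad C=\{\E(\1_F|\mathcal Y_j)>1-1/(2r)\},
\]
and define $F',C'$ from $A'$ in the same way. Since $\K\subset\mathcal Z$ and $\E(\1_A|\mathcal Z)\le\1_F+c$, and likewise for $A'$, the pair $F,F'$ satisfies \eqref{over} for small $c>0$. By martingale convergence, so does the pair $C,C'$ for large $j$.

By (a), the lower limit \eqref{av} for $A,A'$ is at least $c^r$ times that for $F,F'$. On the set $C'\cap\bigcap T^{-k\cdot d}C$, the conditional probability of $F'\cap\bigcap T^{-k\cdot d}F$ given $\mathcal Y_j$ is at least $1/2$. So it suffices to prove \eqref{av} for $C,C'$. We regard them as Borel subsets of a nilsystem $Y=G/\Delta$ as in (b), and still denote its measure by $\mu$.

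We claim that
\begin{equation}\label{g}
\mu(C'\cap g^{-1}C)>0\quad\text{for some }g\in G_2.
\end{equation}
Let $u$ be the conditional expectation of $\1_C$ on $G/G_2\Delta$. This factor is a rotation of a compact abelian group, so $u$ is $\K$-measurable. The set $\{u=0\}$ is essentially disjoint from $C$, hence $\E(\1_C|\K)$ vanishes on it. Therefore $\int_{C'}u\,d\mu>0$. But $u$ is the orthogonal projection of $\1_C$ onto the $G_2$-invariant functions, so it lies in the closed convex hull of $\{\1_C\circ g:g\in G_2\}$. This gives \eqref{g}.

\smallskip
\emph{Step 2. The limit of the averages.} In (d), $p(\alpha)$ is the product of a word in the earlier coefficients and of $g_\alpha$. So the coefficients are determined by $p$, and they lie in any subgroup which contains the values of $p$. It follows that $\P$ is a nilpotent Lie group, homeomorphic to $\prod G_{|\alpha|}$, and that the subgroup $\P_\Delta$ of $\Delta$-valued maps is discrete. It is also cocompact. Indeed, by (b), right multiplication by suitable maps $\gamma^{\binom k\alpha}$, $\gamma\in G_{|\alpha|}\cap\Delta$, brings the coefficients into fixed compact sets one after another. Let $\tilde\mu$ be the invariant probability measure on $\tilde Y=\P/\P_\Delta$.

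Let $\P_j$ consist of the $G_j$-valued elements of $\P$. We check that
\begin{equation}\label{comm}
[\P,\P]=\P_2.
\end{equation}
The inclusion $\subset$ is clear. Let $j\ge2$ and $p\in\P_j$. Modulo $G_{j+1}$, the map $p$ is a product of maps $v^{\binom k\alpha}$ with $v\in G_j$, $|\alpha|\le j$. The abelian Lie group $G_j/G_{j+1}$ is connected, hence divisible. So, modulo $G_{j+1}$, $p$ is also a product of maps $v^{l_1(k)\cdots l_j(k)}$, where each $l_i$ is one of $1,k_1,\dots,k_n$. Here we may take $v$ to be a commutator $[h_1,[h_2,\dots,h_j]]$, since these generate $G_j$ modulo $G_{j+1}$. Such a map is congruent to $[h_1^{l_1},[h_2^{l_2},\dots,h_j^{l_j}]]\in[\P,\P]$. Thus $\P_j\subset[\P,\P]\P_{j+1}$, and \eqref{comm} follows since $\P_{s+1}$ is trivial.

Consider the commuting elements $a_0(k)=a$ and $a_i(k)=a^{k_i}$, $1\le i\le n$. The group $\P_2$ is connected and $\P/\P_2=(G/G_2)^{n+1}$, so these elements together with $\P^\circ$ generate $\P$. On
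\[
\P/\P_2\P_\Delta=(G/G_2\Delta)^{n+1}
\]
each $a_i$ rotates its own coordinate by $a$. This joint action is ergodic. By \eqref{comm} and (c), $\tilde\mu$ is the only probability measure on $\tilde Y$ invariant under $a_0,\dots,a_n$.

The constant maps give an embedding $\iota:Y\to\tilde Y$. Let $\sigma_N$ be the average of the translates of $\iota_*\mu$ by $a_1^{d_1}\cdots a_n^{d_n}$, $d\in\{1,\dots,N\}^n$. It is invariant under $a_0$ and asymptotically invariant under the other $a_i$. Hence $\sigma_N\to\tilde\mu$ weakly. Define $\pi_k:\tilde Y\to Y$ by $\pi_k(p\P_\Delta)=p(k)\Delta$, and put
\[
\Omega=\pi_0^{-1}C'\cap\bigcap_{k\in\Gamma}\pi_k^{-1}C.
\]
The average in \eqref{av} for $C,C'$ equals $\sigma_N(\Omega)$. Each $\pi_k$ maps both $\sigma_N$ and $\tilde\mu$ to $\mu$. Approximating $\1_C,\1_{C'}$ in $L^1(\mu)$ by continuous functions with values in $[0,1]$, we get $\sigma_N(\Omega)\to\tilde\mu(\Omega)$.

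\smallskip
\emph{Step 3. Positivity.} The function
\[
\psi(p)=\mu\{y:p\,\iota(y)\in\Omega\}=\mu\Big(p(0)^{-1}C'\cap\bigcap_{k\in\Gamma}p(k)^{-1}C\Big)
\]
is continuous on $\P$. Suppose that $\tilde\mu(\Omega)=0$. Then for each $y$ the set $\{p:p\,\iota(y)\in\Omega\}$ has Haar measure zero, so $\psi\equiv0$ by Fubini's theorem.

Take $g$ from \eqref{g}. Since $G_2$ is a connected nilpotent Lie group, $g=b^2$ with $b\in G_2$. The form $\omega$ is an integer combination of the $\binom k\alpha$ with $|\alpha|\le2$, so $p(k)=b^{\omega(k)}$ belongs to $\P$. This map equals the identity at $0$ and equals $g$ on $\Gamma$. Hence $\psi(p)>0$, a contradiction.
\end{proof}

\subsection{}
We now apply these lemmas to $\L$. Fix a segment $I$ and $q>2$. For measurable $f$ on $I$, put
\begin{equation}\label{rho}
\rho(f)=\inf\big(\|f-Q\|_0+\|Q\|_q\big),
\end{equation}
where $Q$ runs over the polynomials with spectrum in $\L$. Theorem \ref{t4} says that $\rho$ vanishes on bounded functions when $|I|<2\pi D^*(\L)$. The next two lemmas hold for any $I$ and use only the following properties of $\rho$:
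\begin{equation}\label{r1}
\begin{gathered}
\rho(f+h)\le\rho(f)+\rho(h),\qquad 0\le\rho(f)\le\|f\|_0,\\
\rho(cf)\le\max(1,|c|)\rho(f),
\end{gathered}
\end{equation}
and, for every fixed finite family $\{c_k\}$,
\begin{equation}\label{r2}
\limsup\rho\Big(\sum c_ke_{\l_k}\Big)\le\|\{c_k\}\|_{l_q},
\end{equation}
where the $\l_k\in\L$ are distinct and $\min|\l_k|\to\infty$.

\begin{lem}\label{far}
Let $O\subset\B$ be an open set which meets $\L^*$, let $\eps>0$ and $K\ge1$. There is a neighborhood $U$ of $0$ in $\B$ with the following property. For every $F\subset U\cap\R$ with $\#F\le K$, the set of $u\in O\cap\R$ satisfying
\[
\rho(e_{u+t})<\eps,\qquad t\in F,
\]
is unbounded.
\end{lem}

\begin{proof}
Take $P=\sum_{k\in\Gamma}c_kz^k$ from Lemma \ref{quad}, with $\eps/3$ in place of $\eps$. Choose an open set $O_1$ which meets $\L^*$, and $\eta>0$, so that
\[
O_1+[-\eta,\eta]\subset O,\qquad 2\eta\max_{x\in I}|x|\sum|c_k|<\eps/3.
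\]
By \eqref{r2}, after removing finitely many points from $\L\cap O_1$ we obtain a set $\L_0$ such that $\rho(\sum c_ke_{\l_k})<\eps/3$ for all distinct $\l_k\in\L_0$. Put
\[
Z=\{j\in\Z:\operatorname{dist}(\eta j,\L_0)\le\eta\}.
\]
Then $D^+(Z)>0$ and $\eta Z\subset O$.

Let $\mathcal D$ be the set of $d\in\Z^n$ such that $\eta d$ is $L$-free. Its complement lies in finitely many hyperplanes, so $\mathcal D$ has density one. By Lemma \ref{free}, we can take $L$ so large that for $d\in\mathcal D$ we have $\|P_{\eta d}-1\|_0<\eps/3$, and the numbers $k\cdot d$, $k\in\Gamma$, differ by more than $2$.

Call an integer $j$ \emph{good} if $\{j+k\cdot d:k\in\Gamma\}\subset Z$ for some $d\in\mathcal D$. Then
\begin{equation}\label{good}
\rho(e_t)<\eps\quad\text{if $j$ is good and }|t-\eta j|\le\eta.
\end{equation}
Indeed, pick $\l_k\in\L_0$ within $\eta$ of $\eta(j+k\cdot d)$. These points are distinct, and $|e_tP_{\eta d}-\sum c_ke_{\l_k}|<\eps/3$ on $I$. So \eqref{good} follows from \eqref{r1}.

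Let $X$ be the orbit closure of $\1_Z$ in $\{0,1\}^\Z$ under the shift $(Tx)_i=x_{i+1}$, and let $A=\{x\in X:x_0=1\}$. Since $D^+(Z)>0$, there is an ergodic invariant measure $\mu$ on $X$ with $\mu(A)>0$, see \cite{fu}. Put
\[
A^+=\bigcup_{d\in\mathcal D}\bigcap_{k\in\Gamma}T^{-k\cdot d}A,\qquad W=\{\E(\1_A|\K)>0\}.
\]
The set $A^+$ is open, and $j$ is good exactly when $T^j\1_Z\in A^+$. Up to null sets,
\begin{equation}\label{incl}
A\subset W\subset A^+.
\end{equation}
The first inclusion is clear. If the second failed, then $A'=W\setminus A^+$ would satisfy \eqref{over}, while all terms in \eqref{av} with $d\in\mathcal D$ would vanish. This contradicts Lemma \ref{rec}.

The function $\1_W$ lies in the closed span of the eigenfunctions. So there are finitely many real numbers $\beta_\nu$ and $\sigma>0$ such that
\begin{equation}\label{per}
\mu(W\setminus T^{-j}W)<\mu(A)/K
\end{equation}
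whenever $|e^{i\beta_\nu j}-1|<\sigma$ for all $\nu$. Define $U$ by requiring the characters $e^{2\pi it/\eta}$ and $e^{i\beta_\nu t/\eta}$ to be sufficiently close to $1$. Then each real $t\in U$ lies within $\eta$ of a point $\eta j(t)$, where the integer $j(t)$ satisfies \eqref{per}.

Given $F$, the open set $A\cap\bigcap_{t\in F}T^{-j(t)}A^+$ has positive measure, by \eqref{incl} and \eqref{per}. By Poincar\'e's recurrence theorem it meets arbitrarily distant shifts of itself. Since the orbit of $\1_Z$ is dense in $X$, this set contains $T^j\1_Z$ for infinitely many $j\in\Z$. For such $j$ we have $\eta j\in O$, and all the integers $j+j(t)$, $t\in F$, are good. By \eqref{good}, $u=\eta j$ is as required.
\end{proof}

Lemma \ref{far} gives no control of the position of $u$ on the line. To reach a prescribed frequency we combine it with Lemma \ref{mart}. The configurations which arise are of the type introduced by Deuber \cite{de}.

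\begin{lem}\label{near}
For any $\theta\in\L^*$ and $\eps>0$, we have $\rho(e_t)<2\eps$ for all real $t$ in some neighborhood of $\theta$ in $\B$.
\end{lem}

\begin{proof}
Take $R$ from Lemma \ref{mart} and the corresponding $L$ from Lemma \ref{free}. Let the spectrum of $R$ lie in $[-r,r]^n$, where $r$ is a positive integer. Put $K=(2r+1)^n$, and let $C$ be the sum of $\max(1,|c|)$ over the non-zero coefficients $c$ of $R$.

Define symmetric open neighborhoods $\B=V_n\supset\dots\supset V_0$ of zero by downward induction. Given $V_j$, let $U_j$ be provided by Lemma \ref{far} for $\theta+V_j$, $\eps/C$ and $K$. Choose $V_{j-1}\subset V_j$ so that every sum of $2rn$ of its elements lies in $U_j$.

Let $t\in\theta+V_0$ be real. We choose real $u_j\in\theta+V_j$ in the opposite order, $j=1,\dots,n$, and put $d_j=u_j-t$. At step $j$ we have $d_i\in V_{j-1}+V_{j-1}$ for all $i<j$. Hence
\[
F_j=\Big\{\sum_{i<j}k_id_i:\ k_i\in\Z,\ |k_i|\le r\Big\}\subset U_j.
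\]
So $u_j$ can be chosen to satisfy \eqref{lac} and $\rho(e_{u_j+s})<\eps/C$ for all $s\in F_j$. Every term of $e_tR_d$ has its frequency in one of the sets $u_j+F_j$. Therefore
\[
\rho(e_t)\le\rho(e_tR_d)+\|R_d-1\|_0<2\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Choose $0<\eta<\eta'$ such that the compact set $C=\L^*+[0,\eta]$ satisfies $2\pi m(C)/\eta'>|I|$. Apply Birkhoff's theorem to the translation by $\eta'$ on $(\B,m)$. It gives $\theta\in\B$ for which $\{j\in\Z:\theta+j\eta'\in C\}$ has asymptotic density at least $m(C)$. For each such $j$, the segment $[j\eta'-\eta,j\eta']$ contains a point of
\[
\Sigma=\{s\in\R:\theta+s\in\L^*\}.
\]
These segments are disjoint, so
\[
\liminf_{r\to\infty}\frac{\#(\Sigma\cap[-r,r])}{2r}>\frac{|I|}{2\pi}.
\]
By Jensen's formula, no non-zero function in $PW_I$ vanishes on $\Sigma$. Thus $E(\Sigma)$ is complete in $L^2(I)$.

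It follows that for every bounded $h$,
\begin{equation}\label{mod}
\liminf_{|u|\to\infty}\rho(he_u)=0.
\end{equation}
Indeed, take a finite sum $\sum_{s\in\Sigma}b_se_s$ within $\eps$ of $h$ in $\|\cdot\|_0$. Then
\[
\rho(he_u)\le\eps+\sum_{b_s\ne0}\max(1,|b_s|)\,\rho(e_{u+s}).
\]
By Lemma \ref{near}, applied at the points $\theta+s$, the last sum is less than $\eps$ for all real $u$ in some neighborhood of $\theta$. Every such neighborhood contains arbitrarily large real numbers, which proves \eqref{mod}.

We may assume that $|f|\le1$. Take $R$ and $L$ from Lemmas \ref{mart} and \ref{free} once more. Using \eqref{mod}, choose $d_1,\dots,d_n$ successively so that \eqref{lac} holds and
\[
\rho\big(f\,h_j(e_{d_1},\dots,e_{d_{j-1}})\,e_{d_j}\big)<\eps/n.
\]
Then $\rho(f)\le\rho(fR_d)+\|R_d-1\|_0<2\eps$. Hence $\rho(f)=0$. This proves Theorem \ref{t4}, and with it Theorem \ref{t1}.
\end{proof}

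\subsection{}
We turn to the estimates from above. The dimension count in the next proof follows \cite{rs,no2}.

\begin{proof}[Proof of Theorem \ref{t3}]
Let $E(\L)$ be complete in $L^2(S)$, $|S|<\infty$, and let $V+[0,R]=\R$. The set $\{e_r:0\le r\le R\}$ is compact in $L^2(S)$. So, given $\eps>0$, it lies within $\eps$ of the span of $E(F)$ for some finite $F\subset\L$. Multiplication by $e_v$ is unitary, hence $e_{v+r}$ lies within $\eps$ of the span of $E(F+v)$.

Let $J$ be a segment, and let $J'$ be obtained by extending it on both sides by $R+\max_F|\l|$. Suppose that $(\L+V)\cap J'$ consists of $N<\infty$ points, and let $\{\phi_i\}$ be an orthonormal basis of the span of the corresponding exponentials. Each $e_t$, $t\in J$, lies within $\eps$ of this span. By Plancherel's theorem,
\[
|J|(|S|-\eps^2)\le\int_J\sum_i|\langle e_t,\phi_i\rangle|^2dt\le2\pi N.
\]
Letting $|J|\to\infty$ and then $\eps\to0$, we get $|S|\le2\pi D^-(\L+V)$.

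If $\L$ lies in a Meyer set $M$, take $V=-M$. Then $\kappa(\L)<\infty$, and $\L$ is not generating by Remark 2.1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
$(i)$ For small $\eps$, any $\eps$-modification $\L'$ is uniformly discrete. We have
\[
\L^*\subset(\L')^*+[-\eps,\eps].
\]
Indeed, suppose that the compact set $\theta+[-\eps,\eps]$ misses $(\L')^*$. Then $\L'$ has density zero in a neighborhood of this set, so $\L$ has density zero in a neighborhood of $\theta$. It follows that for every $\eta>0$,
\[
D^*(\L')\ge\frac{m(\L^*+[0,\eta])}{\eta+2\eps}.
\]
For a suitable $\eta$ and all small $\eps$ this exceeds $|I|/2\pi$, and Theorem \ref{t1} applies.

$(ii)$ First, an observation. Let $M$ be relatively dense and let $U$ be a symmetric open neighborhood of $0$ in $\B$. Then
\begin{equation}\label{V}
V=(M-M)\cap U\quad\text{is relatively dense.}
\end{equation}
Indeed, the closure of $M$ in $\B$ is compact, so $M\subset F+U$ for a finite $F\subset M$. Hence $M\subset F+V$.

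Fix $\eta>0$ smaller than $\eps$ and than the separation constant of $\L$. We have $m(\L^*+[0,\eta])<\eta|I|/2\pi$. By the regularity of $m$, there are $U$ as above and a continuous $\phi:\B\to[0,1]$ such that
\[
\phi=1\ \text{ on }\ \L^*+[0,\eta]+U+U,\qquad \int\phi\,dm<\frac{\eta|I|}{2\pi}.
\]
Put $\L_0=\L\cap(\L^*+U)$. The complement of $\L^*+U$ is compact and misses $\L^*$, so $D^+(\L\setminus\L_0)=0$.

The almost periodic function $\phi$ has a uniform mean value along each progression $s+\eta\Z$, and the average of these values over $s\in[0,\eta]$ is $\int\phi\,dm$. Choose $s$ for which the mean is at most $\int\phi\,dm$. Form $\L'$ by moving each $\l\in\L_0$ to the point of $s+\eta\Z$ in $[\l,\l+\eta)$. Take $V$ from \eqref{V} with $M=\eta\Z$. Then $\L'+V\subset s+\eta\Z$, and $\phi=1$ on $\L'+V$. Therefore
\[
D^+(\L'+V)\le\frac1\eta\int\phi\,dm<\frac{|I|}{2\pi},
\]
and Theorem \ref{t3} gives $\kappa(\L')<|I|$.

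$(iii)$ Let $\L\subset M$, where $M$ is a Meyer set. Then $M+M-M$ is uniformly discrete \cite{lag}. Repeat the construction with $\eta$ smaller than its separation constant, and take $V$ from \eqref{V} with this $M$. The segments $t+[0,\eta]$, $t\in\L_0+V$, are disjoint, and $\phi=1$ on them. So the last estimate holds with $\L'=\L_0$.

If $\L\subset\L^*$, then $\L_0=\L$, whence $\kappa(\L)\le2\pi D^*(\L)$. The opposite inequality follows from Theorem \ref{t1} and Remark 2.1.
\end{proof}

\subsection{}
It remains to treat the applications.

\begin{proof}[Proof of Corollary \ref{c1}]
Let $\nu$ be a weak$^*$ cluster point of the measures $N^{-1}\sum_{n\le N}\delta_{\l_n}$ on $\B$. Then $|\hat\nu(\xi)|\le c(\xi)$. Since $\l_n=O(n)$, the measure $\nu$ vanishes on each open set in which $\L$ has density zero. So it is supported by $\L^*$.

Let $\nu_\eta$ be the convolution of $\nu$ with the uniform probability measure on $[0,\eta]$. Splitting the range of $|\xi|$ at the points $2^j/\eta$, $j\ge0$, we get
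\[
\sum_\xi|\hat\nu_\eta(\xi)|^2\le\sum_\xi c(\xi)^2\min\Big(1,\frac4{\eta^2\xi^2}\Big)=o(1/\eta),\qquad\eta\to0.
\]
Thus $\nu_\eta$ has a density in $L^2(m)$. This density has integral one and vanishes outside $\L^*+[0,\eta]$. The Cauchy--Schwarz inequality gives $1\le m(\L^*+[0,\eta])\cdot o(1/\eta)$, so $D^*(\L)=\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
If $\beta$ is a Pisot number, then $\L$ is a Meyer set, see \cite{ls}, and Theorem \ref{t3} applies.

Otherwise, the translation flow $T^t$ on the tiling space is uniquely ergodic and weakly mixing \cite{so}. Let $x$ be the given tiling and $\xi\ne0$. Any weak limit of the measures $R^{-1}\int_0^Re^{i\xi t}\delta_{T^tx}\,dt$ is dominated by the invariant measure, and its density satisfies the eigenfunction equation with a non-zero frequency. So the limit is zero. Test these measures against the continuous function which sums $\phi$ over the endpoints of a tiling, where $\phi\in C_c(\R)$ and $\hat\phi(\pm\xi)\ne0$. This gives $c(\xi)=0$ for the sequence of positive points of $\L$, and Corollary \ref{c1} applies.
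\end{proof}

\noindent\textbf{Remark 2.2.} For the set $\L_2$ in \eqref{ex}, Weyl's theorem gives $c(\xi)=0$ outside $2\pi\Z$, and $c(2\pi j)=|\int_0^1e^{\pi ijs}ds|=O(1/|j|)$. So $\L_2$ is generating.

For $\L_1=\{\l_n\}$ and $0<\gamma<1$, take $V=\{\l_n:\{\alpha n\}<\gamma\}$. Then $\L_1+V\subset\L_1\cup(V+\frac12)$, a set of density at most $1+\gamma$. By Theorem \ref{t3}, $E(\L_1)$ is complete on no set of measure greater than $2\pi$. This complements the recent result of \cite{bflt} that it is complete on every set of measure less than $2\pi$.

\medskip
Finally, Theorem A extends from $\Z$ to a wide class of sets.

\begin{prop}\label{p1}
Let $\L\subset\L^*$ be non-empty, and let $0\ne\alpha_\l\to0$ as $|\l|\to\infty$. Then $\{\l+\alpha_\l\}_{\l\in\L}$ is generating.
\end{prop}

\begin{proof}
Let $I=[-R,R]$, and let $\mathcal X$ be the closure in measure on $I$ of the span of the functions $e_{\l+\alpha_\l}$. We show by induction on $j\ge0$ that $x^je_\l\in\mathcal X$ for all $\l\in\L$. Assume this for the smaller exponents, and put
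\[
\rho(f)=\inf_{h\in\mathcal X}\|(x/R)^jf-h\|_0.
\]
Subtract from $e_{\l+\alpha_\l}$ the terms of degree less than $j$ in its Taylor expansion in $\alpha_\l$, and divide by $\alpha_\l^j$. This shows that $\rho(e_\l)=O(|\alpha_\l|)$. So $\rho$ satisfies \eqref{r1} and \eqref{r2}. Lemma \ref{near} with $t=\theta=\l$ gives $\rho(e_\l)=0$, which completes the induction.

Algebraic polynomials are dense in measure, so $\mathcal X$ contains every measurable function on $I$. Since $R$ is arbitrary, the construction in 2.1, without the estimate of coefficients, yields a generator.
\end{proof}

\noindent\textbf{Remark 2.3.} Theorem \ref{t2} describes completeness which is stable under modifications. It does not characterize individual generating sets. The sets in Theorem A have $D^*=1$, and the sparse sets of \cite{no} have $D^*=0$. Which sets of finite Bohr density are generating remains open outside the cases covered by Theorem \ref{t3} and Proposition \ref{p1} and the earlier results cited above.

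\end{document}
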